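\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\spid}{d_{\mathrm{Spear}}\hbox{-}\mathrm{ID}}
\newcommand{\swid}{d_{\mathrm{swap}}\hbox{-}\mathrm{ID}}

\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{How Long Does It Take to Approximate\\ the Distance Between Two Elections?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
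We study the isomorphic swap and Spearman distances between elections with
$m$ candidates and $n$ voters. Faliszewski et al.\ proved that, for
$\alpha<1$, neither has a polynomial-time $m^\alpha$-approximation unless
\textsc{Graph Isomorphism} is in P. We determine how much time such an
approximation takes. For every $\alpha\in(0,1)$ and polynomially many
voters, the answer is $2^{m^{1-\alpha\pm o(1)}}$. With up to $2^{m^\nu}$
voters, $0<\nu<1$, the exponent $1-\alpha$ becomes
$\min\{1,1-\alpha+\nu\}$. The upper bounds are unconditional, and the lower
bounds follow from near-exponential hardness of Ring-LWE.

Under a worst-case assumption on the closest vector problem, we also exclude
polynomial-time ratios $m/\log^a m$ and $2^{n^c}$, for some constants
$a,c>0$. The latter bound answers a question of Faliszewski et al.\ in the
negative. In contrast, ratio $\varepsilon m$ is achievable in polynomial
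time for every $\varepsilon>0$.
\end{abstract}

\section{Introduction}

In an ordinal election, each of $n$ voters ranks $m$ candidates. Faliszewski
et al.~\cite{FSSSST} proposed to compare two such elections by matching
their candidates and their voters so that the matched votes are, in total,
as close as possible. Measuring closeness by the number of inversions gives
the isomorphic swap distance, $\swid$. Measuring it by the displacement of
the candidates gives the isomorphic Spearman distance, $\spid$.

Both distances are NP-hard to compute, and both resist approximation. Unless
\textsc{Graph Isomorphism} is in P, no polynomial-time algorithm achieves
ratio $m^\alpha$ with $\alpha<1$, or ratio $n^{O(1)}$
\cite[Theorems~10 and~11]{FSSSST}. The known algorithms achieve ratios
$m-O(1)$ and $n!$ for the Spearman distance, and twice as much for the swap
distance \cite[Propositions~13 and~14]{FSSSST}.

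We sharpen both hardness theorems by reducing from lattice problems, and we
give an algorithm that shows our bounds on the running time to be
essentially optimal.

\subsection{Motivation}

\textsc{Graph Isomorphism} is solvable in quasi-polynomial time~\cite{Bab}.
For $g$-vertex graphs, recent preprints give running times
$g^{O(\log g)}$~\cite{HJ} and $g^{o(\log g)}$~\cite{GI26}. Reductions from
this problem therefore leave three questions unanswered.

\begin{description}
\item[Running Time.] Faliszewski et al.\ ask whether mildly superpolynomial
time allows for much better ratios. Their theorems are consistent even with
a good approximation in quasi-polynomial time.

\item[Nearly Linear Ratios.] To exclude ratio $m/\mathrm{polylog}\,m$, their
reduction would need more time than it takes to test the input graphs for
isomorphism.

\item[Few Voters.] They also ask whether a ratio such as $n^{\log n}$ is
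achievable in polynomial time. Through their reduction, this would give a
$g^{O(\log g)}$-time isomorphism test, which is no longer evidence of
hardness.
\end{description}

\subsection{Our Contribution}

We use two assumptions, stated in Section~\ref{sec:prelim}.
Hypothesis~\ref{hyp:cvp} says that the closest vector problem is
subexponentially hard to approximate in the worst case.
Hypothesis~\ref{hyp:lwe} says that the known attacks on a generalization of
Ring-LWE are optimal up to lower-order factors in the exponent. All of the
following results hold for both distances (see Table~\ref{tab:results}).

\begin{enumerate}
\item We give a deterministic $O(m/s)$-approximation algorithm that runs in
time $n^{O(s\log 2s)}m^{O(1)}$, for every $s\le m$
(Theorem~\ref{thm:alg}).

\item Under Hypothesis~\ref{hyp:lwe}, we determine the time needed for ratio
$m^\alpha$, up to a factor of $m^{o(1)}$ in the exponent. We do so for every
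$\alpha\in(0,1)$, and for numbers of voters from polynomial to nearly
exponential (Theorem~\ref{thm:tradeoff} and Corollary~\ref{cor:alg}).

\item Under either hypothesis, we raise the polynomial-time hardness from
$m^\alpha$ to $m/\mathrm{polylog}\,m$ (Theorem~\ref{thm:cand}), and from
$n^{O(1)}$ to $2^{n^c}$ (Theorem~\ref{thm:voters}).
\end{enumerate}

Our hypotheses are not known to be comparable with the assumption that
\textsc{Graph Isomorphism} is not in P. Also, we do not find the exact best
ratio for polynomial time: a polylogarithmic gap remains.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
setting & achievable & impossible & Hyp.\\
\midrule
ratio $m^\alpha$, $n=m^{O(1)}$ & time $2^{m^{1-\alpha+o(1)}}$ &
  time $2^{m^{1-\alpha-\varepsilon}}$ & 2\\
ratio $m^\alpha$, $n\le 2^{m^\nu}$ & time $2^{m^{\xi+o(1)}}$ &
  time $2^{m^{\xi-\varepsilon}}$ & 2\\
\midrule
quasi-polynomial time & $m/\log^a m$, every $a$ & $m/\log^{\omega(1)}m$ & 1\\
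polynomial time & $\varepsilon m$, every $\varepsilon>0$ &
  $m/\log^a m$, some $a$ & 1\\
 & & $m/\log^7 m$ & 2\\
polynomial time & $O(n!)$ \cite{FSSSST} & $2^{n^c}$, some $c>0$ & 1\\
 & & $2^{n^c}$, every $c<1/4$ & 2\\
\bottomrule
\end{tabular}
\caption{\label{tab:results}Approximability of $\swid$ and $\spid$, where
$\xi=\min\{1,1-\alpha+\nu\}$. The entries below the middle rule are
approximation ratios.}
\end{table}

\subsection{Related Work}

The closest work is that of Faliszewski et al.~\cite{FSSSST}. From it we take
the use of dummy candidates to make mismatches expensive, and the idea of
encoding one structure twice, with the roles of candidates and voters
exchanged. Our algorithm extends their $m$-approximation, which guesses a
single pair of matched voters. For applications of the distances, see the
work on maps of elections~\cite{map,metrics}.

Encoding linear equations in isomorphism instances goes back to Cai,
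F\"urer, and Immerman~\cite{CFI}. Tor\'an~\cite{Tor} used such gadgets for
modular addition, together with Chinese remaindering. O'Donnell et
al.~\cite{OWWZ} used the gadgets to prove hardness of robust graph
isomorphism; see also Arvind et al.~\cite{AKKV}. We add a test that a residue
is \emph{small}, based on the fact that a long interval nearly coincides with
its short shifts. This is what brings in lattices. We also use the standard
technique of modulus switching~\cite{BV}.

Guessing the image of a random sample is a classic approach to assignment
problems, due to Arora, Frieze, and Kaplan~\cite{AFK} and recently refined by
Dahan et al.~\cite{DGNN}. Their guarantees are additive, whereas ours is
multiplicative.

In dimension $d$, the closest vector problem is NP-hard to approximate within
$d^{1/2-\varepsilon}$~\cite{Song}, but for a factor $O(\sqrt d)$ it lies in
$\mathrm{NP}\cap\mathrm{coNP}$~\cite{AR}. We need larger factors, so our
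results are not NP-hardness results.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and logarithms are binary. An election
$E=(C,V)$ has a set $C$ of candidates and a collection $V$ of votes, which
are linear orders over $C$. The position of $c$ in vote $v$ is $\pos_v(c)$.
Let $E=(C,V)$ and $E'=(C',V')$ both have $m$ candidates and $n$ voters. For
a candidate matching $\sigma\colon C\to C'$ and a voter matching
$\tau\colon V\to V'$, both bijections, let
\[
 \cost(\sigma,\tau)=\sum_{v\in V}\sum_{c\in C}
 \bigl|\pos_v(c)-\pos_{\tau(v)}(\sigma(c))\bigr|.
\]
We call each summand the \emph{displacement} of $c$ in $v$. The distance
$\spid(E,E')$ is the minimum of this cost. The distance $\swid(E,E')$ is
defined in the same way, except that the inner sum is replaced by the number
of pairs of candidates that $\sigma(v)$ and $\tau(v)$ order differently. For
a fixed $\sigma$, the best $\tau$ is found by minimum-weight
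matching~\cite[Proposition~5]{FSSSST}.

An $f$-approximation algorithm outputs a number between the distance and $f$
times the distance. We require this only for sufficiently large inputs. By
the Diaconis--Graham inequality~\cite{DG}, $\cost(\sigma,\tau)$ is at least
the swap cost of $(\sigma,\tau)$ and at most twice that cost. So we work with
the Spearman distance throughout. If a reduction gives Spearman distance at
most $k$ in one case and at least $\gamma k$ in the other, where $k>0$, then
we call $\gamma$ its \emph{gap}. An $f$-approximation of either distance
tells the two cases apart whenever $\gamma>2f$.

Our hypotheses refer to classical bounded-error randomized algorithms. Our
reductions are deterministic, so the lower bounds apply to such algorithms
too.

\begin{definition}
In $\gamma$-\textsc{GapCVP} we are given an integer matrix $A$ with linearly
independent columns, an integer vector $y$, and an integer $r\ge1$. We must
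accept if $\|Az-y\|_2\le r$ for some integer vector $z$, and reject if
$\|Az-y\|_2>\gamma r$ for all of them. We write $\ell$ for the length of the
input.
\end{definition}

\begin{hypothesis}\label{hyp:cvp}
There is $\beta>0$ such that $2^{\ell^\beta}$-\textsc{GapCVP} cannot be
solved in time $2^{O(\ell^\beta)}$.
\end{hypothesis}

This follows from the analogous assumption on the shortest vector
problem~\cite{GMSS}. For comparison, block reduction~\cite{Sch} takes time
$2^{\tilde O(d/\log\gamma)}$ to reach factor $\gamma$ in dimension $d$.

\begin{definition}
In \textsc{Toeplitz-LWE} with dimension $d$ and modulus $q$, we are given a
matrix $A\in\Z_q^{8d\times d}$, which is a stack of eight square Toeplitz
matrices, and a vector $y\in\Z_q^{8d}$. For every $A$, we must accept each
$y$ of the form $Az+\eta$, where $z$ and $\eta$ have entries in
$\{-d,\ldots,d\}$, and we must reject at least $90\%$ of all vectors $y$.
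\end{definition}

\begin{hypothesis}\label{hyp:lwe}
For every $\varepsilon>0$ and every efficiently computable modulus $q=q(d)$
with $d^5\le q\le 2^{\sqrt d}$, \textsc{Toeplitz-LWE} cannot be solved in
time $2^{O(d^{1-\varepsilon}/\log q)}$.
\end{hypothesis}

Multiplication by an element of $\Z_q[X]/(X^d+1)$ is given by a Toeplitz
matrix. Thus Hypothesis~\ref{hyp:lwe} follows from the same lower bound for
decision Ring-LWE~\cite{LPR} with eight samples and a short secret. It is
consistent with block reduction, and with the recent
$2^{O(d/\log\log d)}$-time algorithms for LWE with small noise
(see~\cite{GHH}).

\section{From Lattices to Hypergraphs}\label{sec:hyper}

Both of our hardness constructions start from a pair of hypergraphs. We
obtain it by first turning a lattice problem into a sparse system of modular
equations.

\subsection{Systems of Modular Equations}

A modulus $Q$ is \emph{admissible} if it is the product of all primes $p$
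with $11\le p\le P$, for some prime $P\ge11$. Chebyshev's estimates give
$P=O(\log Q)$. By Bertrand's postulate, consecutive admissible moduli differ
by a factor of $O(\log Q)$. From now on $Q$ is admissible, $P$ is its largest
prime factor, and $W=\lfloor\sqrt Q\rfloor$. For $a\in\Z_Q$, let $\|a\|$ be
the least absolute value of an integer that represents $a$.

\begin{definition}
A \emph{system} over $\Z_Q$ consists of $N$ variables, some of which are
marked as \emph{bounded}, and of equations $\sum_{i=1}^j a_ix_i=a_0$. In each
equation, $j\in\{1,2,3\}$, the variables are distinct, and $a_1=1$. Each
variable occurs in at most three equations. The \emph{constraints} of the
system are its equations and the conditions $\|x\|<W$ for the bounded
variables $x$. The system is
\begin{enumerate}
\item \emph{$B$-solvable} if some assignment satisfies all equations and has
$\|x\|\le B$ for each bounded $x$;
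\item \emph{$h$-unsolvable} if every assignment violates at least $h$
constraints.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cvp}
Given an instance $(A,y,r)$ of \textsc{GapCVP} and a modulus $Q$, we can
compute in polynomial time a system over $\Z_Q$ and an integer $B\ge1$, with
$N,B\le\ell^{O(1)}$, such that the following holds. If $y$ is within distance
$r$ of the lattice $\{Az\}$, then the system is $B$-solvable. If its distance
exceeds $2\ell Wr$, then the system is $1$-unsolvable.
\end{lemma}

\begin{proof}
By Cramer's rule there is $L=\ell^{O(1)}$ such that $\|Az-y\|_2\le r$ implies
$\|z\|_\infty<2^L$. In the equations $Az-\eta=y$ we substitute
\[
 z_j=\sum_{0\le i<L}2^iz_{j,i},\qquad
 \eta_j=\sum_{0\le i\le\log r}2^i\eta_{j,i}.
\]
If $y$ is within distance $r$ of the lattice, then the resulting equations
have a solution with values in $\{-1,0,1\}$. Conversely, an integer solution
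with absolute values below $W$ has $\|\eta\|_\infty\le2Wr$, and so
$\|Az-y\|_2\le2\ell Wr$.

Next we remove the large coefficients. Take one of the equations,
$\sum_{w=1}^K a_wx_w=a_0$, and write $a_w=\sum_{i<L'}2^ia_{w,i}$ with
$a_{w,i}\in\{-1,0,1\}$ and $L'=\ell^{O(1)}$. Replace it by
\begin{equation}\label{eq:carry}
 \sum_{w=1}^K a_{w,i}x_w+\kappa_i-\kappa_{i+1}-\kappa_{i+1}=a_{0,i}
 \qquad(0\le i<L'),
\end{equation}
where $\kappa_0=\kappa_{L'}=0$ and the other carries $\kappa_i$ are new
variables. Multiplying by $2^i$ and summing gives back the original equation.
In the other direction, take a solution of the original equation with values
in $\{-1,0,1\}$, and let $S_i=\sum_w a_{w,i}x_w-a_{0,i}$. Since
$\sum_i2^iS_i=0$, the numbers $\kappa_i=2^{-i}\sum_{j<i}2^jS_j$ are integers.
They satisfy~\eqref{eq:carry} and $|\kappa_i|\le K+1$.

We split each equation~\eqref{eq:carry} into equations with at most three
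variables by introducing its partial sums, one term at a time. Then we
replace each variable by one copy per occurrence, and equate consecutive
copies. We mark all variables as bounded and read the equations modulo $Q$.
In the first case of the lemma, all values are at most $B=\ell^{O(1)}$ in
absolute value.

Finally, suppose that an assignment violates no constraint, and lift it to
integers of absolute value below $W$. All coefficients and right-hand sides
are in $\{-1,0,1\}$, so the two sides of each equation differ by less than
$3W<Q$. Hence the equations hold over $\Z$, and $y$ is within distance
$2\ell Wr$ of the lattice.
\end{proof}

Toeplitz matrices give a system of nearly linear size, in which nearly
linearly many constraints must fail.

\begin{lemma}\label{lem:lwe}
Let $d$ be sufficiently large, let $q\ge d^5$, and let $Q$ be the largest
admissible modulus not exceeding $q$. Given an instance $(A,y)$ of
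\textsc{Toeplitz-LWE}, we can compute in polynomial time a system over $\Z_Q$
with $d\le N=O(d\log^2d)$, such that the following holds. If $y=Az+\eta$ with
$\|z\|_\infty,\|\eta\|_\infty\le d$, then the system is $d^2$-solvable. For
every $A$, the system is $d$-unsolvable for at least $90\%$ of the vectors
$y$.
\end{lemma}

\begin{proof}
Represent the entries of $A$ and $y$ by integers in $[0,q)$, multiply them by
$Q/q$, and round to the nearest integers. This gives $A'$ and $y'$, which we
read modulo $Q$. The blocks of $A'$ are again Toeplitz. If $y=Az+\eta$ as in
the statement, then each entry $a$ of $y'-A'z$ has
$\|a\|\le\frac12+\frac{d^2}2+d\le d^2$. If $y$ is uniformly random, then the
entries of $y'$ are independent, and each takes any given value with
probability at most $\lceil q/Q\rceil/q\le2/Q$.

The product of a Toeplitz matrix and a vector consists of $d$ coefficients of
a product of two polynomials of degree less than $2d$. Over a commutative
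ring, such a product is computed by an explicit bilinear straight-line
program with $O(d\log d\log\log d)$ operations~\cite{SS,CK}. Fixing the
factor that comes from $A'$, we get a circuit for $z\mapsto A'z$ with
$O(d\log^2d)$ gates, each a linear combination of at most two earlier values.
We append $8d$ output gates that compute $y'_i-(A'z)_i$. Then we insert copy
gates so that every value feeds at most two gates.

The system has a variable for each input and each gate, and an equation for
each gate. The bounded variables are the output gates. The first claim
follows.

For the second claim, fix $A$ and suppose that some assignment violates fewer
than $d$ constraints. Then $y'$ is determined by the following data:
\begin{enumerate}
\item the values of the inputs ($Q^d$ possibilities);
\item the list of violated constraints, with the difference of the two sides
for each equation and the value of the variable for each bound (at most
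$(2NQ+1)^d\le Q^{2d}$ possibilities);
\item the values of the remaining output gates (at most $(2W)^{8d}$
possibilities).
\end{enumerate}
Indeed, the first two items determine all gates other than the outputs, and
the equations of the outputs then give $y'$. So a random $y$ admits such an
assignment with probability at most
$Q^{3d}(2\sqrt Q)^{8d}(2/Q)^{8d}=(2^{16}/Q)^d<1/10$.
\end{proof}

\subsection{Hypergraphs}

Fix a system over $\Z_Q$ and let $M=WQ^2$. We build a vertex set $U$,
partitioned into \emph{blocks}. For each variable $x$ and each prime
$p\mid Q$ there is a block $\{(x,p,a):a\in\Z_p\}$. For $a\in\Z_Q$ we write
\[
 \langle x,a\rangle=\{(x,p,a\bmod p): p\mid Q\}.
\]
This set determines $a$, although $x$ has only $O(\log^2Q)$ vertices. Next we
define \emph{tests}. Each test $\theta$ has two families of edges, $H_\theta$
and $H'_\theta$.
\begin{enumerate}
\item For each variable $x$, there is a test in which both families consist
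of the sets $\bigcup_{i\in\{0,1,2,5\}}\langle x,a+i\rangle$ for $a\in\Z_Q$.

\item For each equation $\sum_i a_ix_i=a_0$, there is a test whose edges have
the form $\bigcup_i\langle x_i,w_i\rangle$. In $H_\theta$ we take all tuples
with $\sum_i a_iw_i=0$, and in $H'_\theta$ all tuples with
$\sum_i a_iw_i=a_0$.

\item For each bounded variable $x$, there is a test in which both families
consist of the sets $\langle x,a\rangle$ for $a=0,\ldots,W-1$.
\end{enumerate}
Each test also gets a new vertex, its \emph{tag}, which forms a block on its
own and is added to all edges of the test. The size of each family divides
$M$. We repeat its edges equally often, so that it becomes a multiset of
exactly $M$ edges. The following facts are immediate.
\begin{itemize}
\item[(F1)] There are $T\le5N$ tests and $R=O(N\log Q)$ blocks. Each block has
at most $P$ vertices, and $|U|=O(N\log^2Q)$.
\item[(F2)] All edges of a test have the same size, between $2$ and
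$5\log Q$. They meet the same blocks, and we say that the test \emph{uses}
these blocks. Each block is used by at most $5$ tests, and each test shares
blocks with at most $12$ others.
\item[(F3)] Each vertex lies in at least $M/P$ edges of some $H_\theta$.
\end{itemize}

For a permutation $\pi$ of $U$, let $\loss_\theta(\pi)$ be the size of the
multiset difference $\pi(H_\theta)\setminus H'_\theta$. We say that $\pi$
\emph{breaks} $\theta$ if $\loss_\theta(\pi)\ge M/P$, and that $\pi$ is
\emph{block-preserving} if it maps each block onto itself.

\begin{lemma}\label{lem:hyper}
If the system is $B$-solvable, then some block-preserving $\pi$ has
$\loss_\theta(\pi)\le BM/W$ for all tests $\theta$. If the system is
$h$-unsolvable, then every block-preserving $\pi$ breaks at least $h/4$
tests.
\end{lemma}

\begin{proof}
For the first part, let $\hat x$ be the value of $x$ in a solution. Let $\pi$
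fix the tags and map $(x,p,a)$ to $(x,p,a+\hat x)$. Then
$\pi(\langle x,a\rangle)=\langle x,a+\hat x\rangle$, so the tests of the first
two types have no loss. In a test of the third type, an interval of $W$
residues is shifted by at most $B$, so the loss is at most $BM/W$.

For the second part, let $S=\{0,1,2,5\}$. We claim that for a prime $p\ge11$,
every permutation of $\Z_p$ that maps translates of $S$ to translates of $S$
is a cyclic shift. The six positive differences in $S$ are $1,1,2,3,4,5$, and
$\pm1,\ldots,\pm5$ are distinct modulo $p$. Thus two distinct residues lie in
two common translates exactly when they differ by $\pm1$. So the permutation
is a rotation or a reflection of the cycle $\Z_p$. The cyclic sequence of
gaps of $S$ is $(1,1,3,p-5)$, and a reflection turns it into $(1,1,p-5,3)$.
These sequences are not rotations of each other, which proves the claim.

Call a variable $x$ \emph{regular} if $\pi$ acts as a cyclic shift on each of
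its blocks. If $x$ is not regular, then on some block, with prime $p$, a
translate of $S$ is mapped to a set that is not a translate. This translate
occurs in a $1/p$ fraction of the edges of the first-type test of $x$, so
that test is broken.

If $x$ is regular, then the Chinese remainder theorem gives $\hat x\in\Z_Q$
with $\pi(\langle x,a\rangle)=\langle x,a+\hat x\rangle$ for all $a$. For the
other variables we set $\hat x=0$. This assignment violates at least $h$
constraints. Consider one whose variables are all regular. If it is an
equation, then $\pi(H_\theta)$ consists of solutions with a right-hand side
other than $a_0$. If it is a bound, then $\|\hat x\|\ge W$, and the shifted
interval is disjoint from the original one. In both cases the loss is $M$.
Each variable that is not regular breaks its own test and appears in at most
four constraints. Hence at least $h/4$ tests are broken.
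\end{proof}

\section{Hardness of Approximation}

We now turn the hypergraphs into elections in two ways. First the vertices
become candidates, and then they become voters.

\subsection{Ratios That Depend on the Number of Candidates}

The parameter $b$ below lets us use more voters in order to get a larger gap.

\begin{proposition}\label{pro:cand}
There is a constant $c_0$ for which the following holds. Take a system over
$\Z_Q$ with $N$ variables, and let $\Lambda=\log^4Q\cdot\log^3(N\log Q)$. Let
$B$, $b$, and $m$ be positive integers with
\[
 b\le N,\qquad c_0N\Lambda\le m,\qquad (Bm)^5\le Q.
\]
In time $Q^{O(b)}$ we can compute elections $E$ and $E'$ with $m$ candidates
and $Q^{O(b)}$ voters, and a number $k>0$, such that:
\begin{enumerate}
\item if the system is $B$-solvable, then $\spid(E,E')\le k$;
\item if it is $h$-unsolvable, then
$\spid(E,E')\ge k\cdot\dfrac{mhb}{c_0N^2\Lambda}$.
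\end{enumerate}
\end{proposition}

\begin{proof}
We use the hypergraphs from Section~\ref{sec:hyper}, and we take $c_0$
sufficiently large.

\paragraph{Construction.}
By (F2), we can greedily color the tests with $13$ colors so that tests of
the same color use disjoint blocks. We split the color classes into
\emph{bundles} of at most $b$ tests, obtaining
$J\le T/b+13\le18N/b$ bundles. Let $\lambda=\lceil\log R\rceil$, and give the
blocks distinct $\lambda$-bit codes. Let $Z=\lfloor m/(\lambda+2)\rfloor$. The
lower bound on $m$ ensures that $Z\ge2|U|$.

Both elections have the same candidates. Fix a numbering
$\iota\colon U\to[|U|]$ in which each block is an interval. For each $u\in U$
and $z\in\{0,\ldots,\lambda+1\}$ there is a candidate $u^z$. The
\emph{base order} ranks $u^z$ at position $zZ+\iota(u)$, and fills all other
positions with dummy candidates. We refer to positions
$zZ+1,\ldots,zZ+|U|$ as \emph{zone} $z$. Positions in different zones differ
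by at least $Z/2$.

Election $E$ has $n=8\lambda JM^b$ votes, of three kinds.
\begin{enumerate}
\item There are $3n/4$ \emph{plain} votes, equal to the base order.

\item For each $j\in[\lambda]$, there are $n/(8\lambda)$ \emph{code} votes.
They arise from the base order by exchanging $u^0$ and $u^{j+1}$ for every
vertex $u$ whose block has $1$ as the $j$-th bit of its code.

\item For each bundle, there are $n/(8J)$ \emph{test} votes. To form one,
choose an edge from $H_\theta$ for each test $\theta$ of the bundle. Then, in
the base order, exchange $u^0$ and $u^1$ for every $u$ in a chosen edge. All
choices, counted with multiplicities, occur equally often.
\end{enumerate}
Election $E'$ is built in the same way from the families $H'_\theta$. Note
that dummy candidates never move. We set $k=2(\lambda+2)|U|Pn$.

\paragraph{Intuition.}
The code votes force a cheap candidate matching to preserve most blocks.
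Permuting a block costs little, because its candidates are ranked next to
each other. On the other hand, each lost edge sends some candidate to a wrong
zone, and this costs almost $m$.

\paragraph{Solvability Implies Small Distance.}
Take $\pi$ from the first part of Lemma~\ref{lem:hyper}. Let
$\sigma(u^z)=\pi(u)^z$, and let $\sigma$ fix the dummy candidates. We match
plain votes to plain votes, and code votes to code votes with the same $j$.
For each test we fix a bijection from $H_\theta$ to $H'_\theta$ that maps $e$
to $\pi(e)$, with at most $BM/W$ exceptions. We match the test votes of a
bundle by applying these bijections to the chosen edges.

In a vote with no exceptional edge, each non-dummy candidate is matched to a
candidate in the same zone and has displacement at most $P$. By (F2), each
exceptional edge changes this for at most $20\log Q$ candidates, whose
displacements are at most $m$. On average, a test vote has at most $bB/W$
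exceptional edges. So the average cost of a vote is at most
\[
 (\lambda+2)|U|P+\frac{20\,bBm\log Q}{W}.
\]
As $bBm\le(Bm)^2\le Q^{2/5}$ and $Q\ge c_0^5$, the last term is at most $1$.
Thus the total cost is at most $k$.

\paragraph{Unsolvability Implies Large Distance.}
Fix arbitrary matchings $\sigma$ and $\tau$, and let
\[
 \Delta=\frac{nZ}{16\lambda JP}.
\]
Call a vertex $u$ \emph{stray} unless $\sigma(u^0)=w^0$ for some $w$ in the
block of $u$. We claim that if $u$ is stray, then the displacements of $u^0$
sum to at least $\Delta$. There are three cases.
\begin{enumerate}
\item Candidate $\sigma(u^0)$ is a dummy. By (F3), $u^0$ occupies each of the
positions $\iota(u)$ and $Z+\iota(u)$ in at least $n/(8JP)$ votes. One of
them is at distance at least $Z/2$ from the fixed position of the dummy.

\item We have $\sigma(u^0)=w^z$ with $z\ge1$. At least $n/2$ matched pairs
consist of two plain votes, and in each the displacement is at least $Z/2$.

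\item We have $\sigma(u^0)=w^0$ with $w$ in another block. The codes of the
two blocks differ in some bit $j$. So one of the two candidates is in zone
$j+1$ in $n/(8\lambda)$ votes of its election, and the other one is never
there. Each such vote gives displacement at least $Z/2$.
\end{enumerate}

Call a block \emph{clean} if it has no stray vertex. Then $\sigma$ induces a
permutation of each clean block. Let $\pi$ consist of these permutations and
of the identity on the other blocks. By Lemma~\ref{lem:hyper}, $\pi$ breaks
at least $h/4$ tests.

Consider a broken test $\theta$ that uses only clean blocks. Let $v$ be a
test vote of its bundle, and let $e$ be the edge that $v$ chooses from
$H_\theta$. Call $v$ \emph{good} if $\tau(v)$ ranks $\pi(u)^0$ in zone $1$ for
all $u\in e$. If $v$ is good, then this holds for the tag of $\theta$, so
$\tau(v)$ is a test vote of the same bundle. Since the tests of a bundle use
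disjoint blocks, the edge that $\tau(v)$ chooses from $H'_\theta$ contains
$\pi(e)$. By (F2), it equals $\pi(e)$.

Each of the $M$ members of $H_\theta$, and of $H'_\theta$, is chosen by a
$1/M$ fraction of the votes of the bundle. As $\tau$ is injective, the
fraction of good votes is at most $1-\loss_\theta(\pi)/M\le1-1/P$. In each of
the remaining $n/(8JP)$ or more votes, some $u^0$ with $u\in e$ has
displacement at least $Z/2$. Thus $\theta$ contributes at least $\Delta$ to
the cost.

No displacement is counted twice. Indeed, tests from different bundles
concern different votes, tests from one bundle concern different candidates,
and clean blocks have no stray vertices. Each stray vertex lies in a block
used by at most five tests. Hence the number of stray vertices plus the
number of broken tests that use only clean blocks is at least $h/20$, and
\[
 \frac{\cost(\sigma,\tau)}{k}\ge\frac{h\Delta}{20k}
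 =\frac{hZ}{640\,\lambda(\lambda+2)JP^2|U|}
 =\Omega\Bigl(\frac{mhb}{N^2\Lambda}\Bigr).
\]
The last step uses $J\le18N/b$, $\lambda=O(\log(N\log Q))$, and (F1).
\end{proof}

We first apply the proposition with $b=1$.

\begin{theorem}\label{thm:cand}
The following holds for both $\swid$ and $\spid$.
\begin{enumerate}
\item If there is a polynomial-time $m^\alpha$-approximation algorithm for
some $\alpha<1$, then $\ell^{O(1)}$-\textsc{GapCVP} can be solved in
polynomial time.
\item Under Hypothesis~\ref{hyp:cvp}, for every $j\ge1$ there is a constant
$a$ such that no $(m/\log^am)$-approximation algorithm runs in time
$2^{O(\log^j(mn))}$.
\item Under Hypothesis~\ref{hyp:lwe}, there is no polynomial-time
$(m/\log^7m)$-approximation algorithm.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first two parts we use Lemma~\ref{lem:cvp}, with $h=b=1$ and with the
least admissible $Q\ge(Bm)^5$. For $m\ge\ell$ we have $Q=m^{O(1)}$. So there is
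a constant $a_0$ such that, whenever $m\ge(\ell\log m)^{a_0}$,
Proposition~\ref{pro:cand} applies, runs in time $m^{O(1)}$, and has gap
greater than $2m/(\ell\log m)^{a_0}$. This is a reduction from
$m^{O(1)}$-\textsc{GapCVP}, as $2\ell W=m^{O(1)}$.

For the first part, let $m$ be a sufficiently large fixed power of $\ell$.
Then the gap exceeds $2m^\alpha$. For the second part, let
$m=2^{\lfloor\varepsilon\ell^{\beta/j}\rfloor}$, where $\varepsilon>0$ is a
constant small enough to give $2\ell W\le2^{\ell^\beta}$. Then $\ell$ is
polylogarithmic in $m$, so the gap exceeds $2m/\log^am$ for some $a$. The
total running time would be $2^{O(\ell^\beta)}$, contrary to
Hypothesis~\ref{hyp:cvp}.

For the third part we use Lemma~\ref{lem:lwe} with
$q=2^{\lceil d^{2/5}\rceil}$. We set $B=d^2$, $h=d$, $b=1$, and
$m=\lfloor Q^{1/5}/d^2\rfloor$. Then $\log m=\Theta(\log Q)=\Theta(d^{2/5})$,
and the gap is
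\[
 \frac{m}{d^{1+o(1)}\log^4Q}=\frac{m}{(\log m)^{13/2+o(1)}}>\frac{2m}{\log^7m}.
\]
We would solve \textsc{Toeplitz-LWE} in time
$2^{O(d^{2/5})}=2^{O(d^{4/5}/\log q)}$, contrary to
Hypothesis~\ref{hyp:lwe}.
\end{proof}

Next is our main lower bound. Corollary~\ref{cor:alg} will show that both of
its exponents are optimal.

\begin{theorem}\label{thm:tradeoff}
Assume Hypothesis~\ref{hyp:lwe}, and fix $\alpha\in(0,1)$ and
$\varepsilon>0$. The following holds for both $\swid$ and $\spid$.
\begin{enumerate}
\item No $m^\alpha$-approximation algorithm runs in time
$2^{m^{1-\alpha-\varepsilon}}(mn)^{O(1)}$, even if $n$ is bounded by a
polynomial in $m$ (that depends on $\alpha$ and $\varepsilon$).
\item Let $\nu\in(0,1)$ and $\xi=\min\{1,1-\alpha+\nu\}$. No
$m^\alpha$-approximation algorithm runs in time
$2^{m^{\xi-\varepsilon}}(mn)^{O(1)}$, even if $n\le2^{m^\nu}$.
\end{enumerate}
\end{theorem}

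\begin{proof}
We prove both parts at once, taking $\nu=0$ for the first. We may assume that
$\varepsilon<1-\alpha$. Let
\[
 \delta=\xi-\varepsilon/2,\qquad
 \mu=\max\bigl\{0,\ \min\{\alpha,\nu\}-\varepsilon/4\bigr\}.
\]
Since $\xi=1-\alpha+\min\{\alpha,\nu\}$, we have $0\le\mu<\delta<1$ and
$1+\mu-\delta\ge\alpha+\varepsilon/4$.

Take an instance of \textsc{Toeplitz-LWE} with $q=d^{\lceil5/\delta\rceil+11}$
and apply Lemma~\ref{lem:lwe}. Set $m=\lceil d^{1/\delta}\rceil$,
$b=\lceil m^\mu\rceil$, $B=d^2$, and $h=d$. We have $N=d^{1+o(1)}$ and
$\Lambda=d^{o(1)}$. For large $d$, the three conditions of
Proposition~\ref{pro:cand} hold because $\mu<\delta$, because $\delta<1$, and
by the choice of $q$, respectively. The gap is
\[
 \frac{mb}{d^{1+o(1)}}=m^{1+\mu-\delta-o(1)}>2m^\alpha.
\]
The number of voters and the time of the reduction are
$Q^{O(b)}=2^{O(m^\mu\log m)}$. If $\nu=0$, then this is polynomial in $m$. If
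$\nu>0$, then $\mu<\nu$, and it is at most $2^{m^\nu}$.

An algorithm as in the statement would thus solve \textsc{Toeplitz-LWE} in
time $2^{O(m^{\xi-\varepsilon}+m^\mu\log m)}$. Both $\xi-\varepsilon$ and
$\mu$ are smaller than $\delta$, and $\log q=O(\log d)$. So this time is
$2^{O(d^{1-\varepsilon'}/\log q)}$ for some $\varepsilon'>0$, contrary to
Hypothesis~\ref{hyp:lwe}.
\end{proof}

\subsection{Ratios That Depend on the Number of Voters}

Our hypergraphs have only $O(N\log^2Q)$ vertices, while their gap grows as a
power of $Q$. We exploit this by letting the vertices vote.

\begin{proposition}\label{pro:voters}
Given a system over $\Z_Q$ and an integer $B\ge1$, we can compute in time
$(NQ\log 2B)^{O(1)}$ two elections with $n=O(N\log^2Q)$ voters, and a number
$k>0$, such that the following holds. If the system is $B$-solvable, then
their Spearman distance is at most $k$. If it is $1$-unsolvable, then this
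distance is $\Omega\bigl(k\sqrt Q/(BN^2\log^3Q)\bigr)$.
\end{proposition}

\begin{proof}
Let $H$ and $H'$ be the multiset unions of the families $H_\theta$ and
$H'_\theta$, respectively. Number the blocks $1,\ldots,R$. For each vertex $u$
of block $i$, add $iM$ copies of $\{u\}$ to both $H$ and $H'$. Let
$F=|H|=|H'|$ and $L=4F^2$.

The candidates of $E$ are the members of $H$ and $L$ dummy candidates. Its
voters are the vertices of $U$. Voter $u$ ranks first the edges that contain
$u$, then the dummies in a fixed order, and then the other edges. We build
$E'$ in the same way from $H'$. Thus each edge has a position in $[1,F]$ or in
$[L+1,L+F]$, and the position of each dummy varies by at most $F$.

Suppose that the system is $B$-solvable. We match the voters by the
permutation $\pi$ from Lemma~\ref{lem:hyper}, and we match the dummies in
order. All but at most $G=TBM/W$ edges $e$ can be matched to a copy of
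$\pi(e)$, and we match the rest arbitrarily. In each vote, an edge of the
first kind has displacement at most $F$, and one of the second kind at most
$2L$. Each dummy has displacement at most $G$, because the degrees of $u$ in
$H$ and of $\pi(u)$ in $H'$ differ by at most $G$. As $G\ge1$, the total cost
is at most $|U|(F^2+3LG)\le k$, where $k=4|U|LG$.

Now suppose that the system is $1$-unsolvable, and fix any $\sigma$ and
$\tau$. We claim that the multiset $\tau(H)\setminus H'$ has at least $M/P$
members. If $\tau$ is not block-preserving, then it maps some vertex $u$ to a
block with a smaller number, so at least $M$ copies of $\{u\}$ are lost.
Otherwise $\tau$ fixes the tags and, by Lemma~\ref{lem:hyper}, breaks some
test. This proves the claim.

Hence, for at least $M/P$ edges $e$, candidate $\sigma(e)$ is not a copy of
$\tau(e)$. If $\sigma(e)$ is another edge, then in some pair of matched votes
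$e$ and $\sigma(e)$ are on opposite sides of the dummies, and the displacement
is at least $L-F$. If $\sigma(e)$ is a dummy, then take voters $u\in e$ and
$w\notin e$. The displacements of $e$ in these two votes sum to at least
$L-2F\ge L/2$. So $\cost(\sigma,\tau)\ge ML/(2P)$. This equals
$kW/(8PTB|U|)$, and (F1) gives the stated bound.
\end{proof}

\begin{theorem}\label{thm:voters}
The following holds for both $\swid$ and $\spid$.
\begin{enumerate}
\item Under Hypothesis~\ref{hyp:cvp}, there is $c>0$ such that no
polynomial-time algorithm achieves ratio $2^{n^c}$.
\item Under Hypothesis~\ref{hyp:lwe}, this is so for every $c<1/4$.
\end{enumerate}
In particular, either hypothesis excludes ratio $n^{\log n}$.
\end{theorem}

\begin{proof}
For the first part, apply Lemma~\ref{lem:cvp} with the largest admissible
$Q\le2^{\ell^\beta}$. For large $\ell$ we have $2\ell W\le2^{\ell^\beta}$.
Proposition~\ref{pro:voters} runs in time $2^{O(\ell^\beta)}$, and gives
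$n=\ell^{O(1)}$ voters and gap $2^{\Omega(\ell^\beta)}$. For a sufficiently
small $c>0$, this gap exceeds $2\cdot2^{n^c}$.

For the second part, choose $\beta\in(0,1/2)$ with $c(1+2\beta)<\beta$, and
apply Lemma~\ref{lem:lwe} with $q=2^{\lceil d^\beta\rceil}$. We get
$n\le d^{1+2\beta+o(1)}$ and gap $2^{\Omega(d^\beta)}>2\cdot2^{n^c}$. So we
would solve \textsc{Toeplitz-LWE} in time
$2^{O(d^\beta)}=2^{O(d^{2\beta}/\log q)}$, where $2\beta<1$.
\end{proof}

\section{A Matching Algorithm}

Our algorithm guesses several pairs of matched voters, and matches the
candidates optimally for these pairs. A union bound over all pairs of
candidates would require $\Theta(s\log m)$ pairs of voters for ratio
$O(m/s)$. We avoid the dependence on $m$ by charging each wrong match to an
error that the optimal solution makes on one of the guessed pairs.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given two elections and an integer
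$s\in[m]$, runs in time $n^{O(s\log2s)}m^{O(1)}$ and outputs matchings that
are $(10m/s)$-approximate for $\spid$ and $(20m/s)$-approximate for $\swid$.
\end{theorem}

\begin{proof}
Let $t\ge2$ be the least integer with
\begin{equation}\label{eq:t}
 2t^2s^2\exp\Bigl(-\frac{t-1}{8s}\Bigr)\le1.
\end{equation}
Then $t=O(s\log2s)$. We try all sequences $v_1,\ldots,v_t$ of voters from $E$
and $v'_1,\ldots,v'_t$ of voters from $E'$, with repetitions allowed. For
$c\in C$ and $c'\in C'$ let
\[
 x_c=(\pos_{v_j}(c))_{j\in[t]},\qquad y_{c'}=(\pos_{v'_j}(c'))_{j\in[t]}.
\]
We find a bijection $\sigma$ that minimizes $\sum_c\|x_c-y_{\sigma(c)}\|_1$
and satisfies $\sigma(c)=c'$ whenever $x_c=y_{c'}$. The latter requirement
does not raise the minimum. Indeed, the vectors within each election are
distinct and, by the triangle inequality, exchanging two partners in order to
join equal vectors never increases the sum. We complete $\sigma$ with the
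best voter matching, and we output the best solution over all trials. The
running time is as claimed.

For the analysis, fix a solution that is optimal for the Spearman distance,
with cost $\opt=nD$. Rename the candidates so that its candidate matching is
the identity, and write $v'$ for the partner of voter $v$. Let
$\err(v)=\sum_c|\pos_v(c)-\pos_{v'}(c)|$, so that the average of $\err(v)$ is
$D$. Draw $v_1,\ldots,v_t$ independently and uniformly, and let
$v'_1,\ldots,v'_t$ be their partners. It suffices to bound the expected cost
of this trial.

For distinct candidates $c$ and $c'$, define
\[
 X_j(c,c')=|\pos_{v'_j}(c)-\pos_{v'_j}(c')|,\quad
 \rho(c,c')=\mathbb E[X_1(c,c')],\quad
 S(c,c')=\sum_{j=1}^tX_j(c,c').
\]
Note that $1\le X_j(c,c')\le m$. Let $C^*=\{c:\sigma(c)\ne c\}$. Using
$\sigma$ with the voter matching $v\mapsto v'$, the triangle inequality shows
that the trial has cost at most
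\begin{equation}\label{eq:cost}
 \opt+n\sum_{c\in C^*}\rho(c,\sigma(c)).
\end{equation}
Further, $S(c,c')=\|y_c-y_{c'}\|_1$, and $\sigma$ is at least as good on the
sample as the identity. Hence
\begin{equation}\label{eq:sample}
 \sum_{c\in C^*}S(c,\sigma(c))
 \le\sum_c\|y_c-x_c\|_1+\sum_c\|x_c-y_{\sigma(c)}\|_1
 \le2\sum_{j=1}^t\err(v_j).
\end{equation}

Call a triple $(j,c,c')$ with $c\ne c'$ \emph{deceptive} if:
\begin{itemize}
\item[(i)] $\pos_{v_j}(c)\ne\pos_{v'_j}(c)$,
\item[(ii)] $X_j(c,c')<ts$,
\item[(iii)] $\rho(c,c')>m/s$, and
\item[(iv)] $\sum_{i\ne j}X_i(c,c')\le(t-1)\rho(c,c')/2$.
\end{itemize}
Fix $j$ and condition on $v_j$. At most $2ts\cdot\err(v_j)$ pairs $(c,c')$
satisfy (i) and (ii). Condition (iv) depends only on the other sampled
voters. For a pair that satisfies (iii), the Chernoff bound shows that (iv)
has probability at most
$\exp(-(t-1)\rho(c,c')/(8m))\le\exp(-(t-1)/(8s))$. By~\eqref{eq:t}, the number
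$Y$ of deceptive triples satisfies
\[
 \mathbb E[Y]\le t\cdot2tsD\cdot\exp\Bigl(-\frac{t-1}{8s}\Bigr)\le\frac Ds.
\]

Now take $c\in C^*$ and let $c'=\sigma(c)$. By the choice of $\sigma$ we have
$x_c\ne y_c$, so (i) holds for some $j$. If $(j,c,c')$ is not deceptive, then
\[
 \rho(c,c')\le\frac{4m}{s}\cdot\frac{S(c,c')}{t}.
\]
Indeed, if (ii) fails, then $S(c,c')\ge ts$ while $\rho(c,c')\le m$. If (iii)
fails, then we use $S(c,c')\ge t$. If (iv) fails, then
$\rho(c,c')<2S(c,c')/(t-1)\le4S(c,c')/t$. For the at most $Y$ remaining
candidates we use $\rho(c,c')\le m$. Together with~\eqref{eq:sample}, this
gives
\[
 \mathbb E\Bigl[\sum_{c\in C^*}\rho(c,\sigma(c))\Bigr]
 \le\frac{4m}{s}\cdot2D+m\cdot\frac Ds=\frac{9m}{s}\,D.
\]
By~\eqref{eq:cost}, some trial has cost at most
$(1+9m/s)\opt\le(10m/s)\opt$. The bound for the swap distance follows from
the Diaconis--Graham inequality.
\end{proof}

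\begin{corollary}\label{cor:alg}
Both $\swid$ and $\spid$ can be approximated:
\begin{enumerate}
\item within $\varepsilon m$ in polynomial time, for every $\varepsilon>0$;
\item within $m/\log^am$ in quasi-polynomial time, for every $a>0$;
\item within $m^\alpha$, for every $\alpha\in(0,1)$, in time
$2^{m^{1-\alpha+o(1)}}$ if $n=m^{O(1)}$, and in time
$2^{m^{\min\{1,1-\alpha+\nu\}+o(1)}}$ if $n\le2^{m^\nu}$ with $\nu\in(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:alg} with $s=\lceil20/\varepsilon\rceil$,
$s=\lceil20\log^am\rceil$, and $s=\lceil20m^{1-\alpha}\rceil$, respectively.
If $\nu>\alpha$, or if $s>m$, then try all $m!$ candidate matchings instead.
\end{proof}

\section{Conclusions}

Under Hypothesis~\ref{hyp:lwe}, Theorem~\ref{thm:tradeoff} and
Corollary~\ref{cor:alg} determine the time needed to approximate the
isomorphic swap and Spearman distances within $m^\alpha$, for every
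$\alpha\in(0,1)$. Guessing about $m^{1-\alpha}$ pairs of voters, or trying
all candidate matchings when this is cheaper, is essentially the best that
one can do. Under Hypothesis~\ref{hyp:cvp}, quasi-polynomial time improves on
ratio $m$ by any fixed power of $\log m$, and by no more.

Three gaps remain. In polynomial time we achieve ratio $\varepsilon m$ and
exclude $m/\log^7m$, but we do not know whether some ratio $o(m)$ is
achievable. In terms of the number of voters, the best polynomial-time ratio
is only located between $2^{n^{1/4-\varepsilon}}$ and $O(n!)$. Finally, the
exact exponents in Theorem~\ref{thm:tradeoff} rely on fast multiplication by
Toeplitz matrices. It would be interesting to derive them from an assumption
on general lattices.

\end{document}
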